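\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{A short construction of one-ended spanning trees\\ in amenable unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tim\'ar's theorem that an amenable unimodular random graph with one end has a factor of iid spanning tree with one end. We partition the graph into larger and larger finite pieces, and connect the boundary of each piece by a smallest tree inside it. A packing argument shows that the density of these trees tends to 0. Suitable extensions of them then converge to the spanning tree that we want.
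\end{abstract}

\vspace{0.5in}

An amenable unimodular random graph has a jointly unimodular spanning tree with at most two ends; see Theorem 8.9 in \cite{AL}. Tim\'ar \cite{T} proved that if the graph has one end, then so does a well-chosen tree, which can moreover be a factor of iid (fiid). Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT} obtained this independently, in the language of measure preserving graphs. The purpose of this note is to give a short and elementary proof. We need neither ergodicity nor any moment condition on the degrees.

\begin{theorem}\label{main}
If an amenable unimodular random graph $G$ is almost surely one-ended, then it has a factor of iid spanning tree that is almost surely one-ended.
\end{theorem}

Benjamini, Lyons, Peres and Schramm showed that, for quasi-transitive unimodular graphs, amenability is equivalent to the existence of an invariant spanning tree with at most two ends (Theorem 5.3 in \cite{BLPS}). A locally finite graph has no more ends than any of its spanning trees, so Theorem \ref{main} gives the following refinement, also from \cite{T}.

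\begin{corollary}
The quasi-transitive unimodular graphs that have an invariant one-ended spanning tree are exactly the amenable one-ended ones.
\end{corollary}

The proofs in \cite{T} and \cite{CGMT} start from a tree with at most two ends, and the main work is to deal with its biinfinite path. Bowen, Poulin and Zomback \cite{BPZ} extended the result to free actions of amenable groups that need not preserve the measure. Bowen, Gir\~ao, Jard\'on-S\'anchez and Terlov \cite{BGJT} extended it to all one-ended locally finite hyperfinite measured graphs, a generality that we do not treat. Their proof repeatedly deletes a fixed proportion of the edges while preserving one-endedness, using a case analysis and the Nash-Williams tree packing theorem.

The proof below has no preliminary spanning tree and no repeated thinning. It rests on one inequality about finite sets, Lemma \ref{steiner}. Several of its ideas have been used before. The reduction to connected sets of small density is from \cite{T}. Lemma \ref{reduction} is a variant of it, and is also close to the connected toasts of \cite{BKS}. Joining well-separated points by short paths is how one-ended forests are built under a growth assumption in \cite{CGMT}. The link between one-endedness and superlinear growth appears in \cite{BH} and \cite{BKS}, where the latter relies on the existence of one-ended spanning forests. We get the growth that we need directly from Lemma \ref{bottleneck}, a relative of the classical fact that an edge lies in only finitely many minimal cuts of a given size \cite{TW}.

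Throughout, $G$ is infinite, connected and locally finite, with vertex set $V$ and root $o$. A set of vertices is \emph{connected} if it induces a connected subgraph. The \emph{boundary} $\partial C$ of a set $C\subset V$ consists of the vertices of $C$ that have a neighbor outside $C$. For a partition $\Pcal$ of $V$, we write $\Pcal(v)$ for the class of $v$, and $\partial\Pcal$ for the union of the boundaries of the classes. An object is fiid if it is an isomorphism-equivariant measurable function of $G$ and iid uniform $[0,1]$ labels on $V$. When we choose among finitely many subgraphs of a finite class, we order the vertices by their labels and take the lexicographically first option. Such choices are fiid.

We use the Mass Transport Principle (MTP), see \cite{AL}, in the following form. Let $A\subset V$ be a set and $\Pcal$ a partition into finite classes, jointly unimodular with $G$. If each vertex of $A$ spreads a unit mass evenly over its class, we get
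\begin{equation}\label{average}
\P(o\in A)=\E\,\frac{|A\cap\Pcal(o)|}{|\Pcal(o)|}.
\end{equation}

An \emph{exhaustion} is a sequence $(\Pcal_n)$ of partitions of $V$ into finite connected classes, such that $\Pcal_{n+1}$ is coarser than $\Pcal_n$ and every finite set is contained in a class of some $\Pcal_n$. Amenability enters only through the following standard fact, which is also a starting point of \cite{T}. As the fiid version is only implicit in Section 8 of \cite{AL}, we include a proof at the end of the note.

\begin{fact}
Every amenable unimodular random graph has an fiid exhaustion.
\end{fact}

\begin{lemma}\label{reduction}
Let $(\Pcal_n)$ be an fiid exhaustion of a unimodular random graph $G$. Let $S_n\subset V$ be fiid sets such that, for every class $C$ of $\Pcal_n$, the set $S_n\cap C$ is connected and contains $\partial C$. If $\P(o\in S_n)\to0$, then $G$ has a one-ended fiid spanning tree.
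\end{lemma}

\begin{proof}
Write $C_n=\Pcal_n(o)$. By \eqref{average}, for all $m$, $n$ and $L$,
\[
\P(S_m\cap C_n\neq\emptyset)\le \P(|C_n|>L)+L\,\P(o\in S_m),
\]
so the left side tends to 0 as $m\to\infty$ with $n$ fixed. Passing to a subsequence of the pairs $(\Pcal_n,S_n)$, we may assume that $\P(S_{n+1}\cap C_n\ne\emptyset)\le2^{-n}$. By the Borel--Cantelli lemma, almost surely there is an $n_0$ such that
\begin{equation}\label{miss}
S_{n+1}\cap C_n=\emptyset\quad\text{for all } n\ge n_0.
\end{equation}

We define recursively a spanning tree $T_n(D)$ of each class $D$ of $\Pcal_n$. Take a spanning tree of $S_n\cap D$. If $n>1$, take also the trees $T_{n-1}(C)$ for all classes $C\subset D$ of $\Pcal_{n-1}$ that are disjoint from $S_n$. The trees taken are pairwise vertex-disjoint, so their union extends to a spanning tree of $D$. Let $T_n(D)$ be such an extension.

By \eqref{miss}, the trees $T_n(C_n)$, $n\geq n_0$, form an increasing sequence. Their union $T$ is therefore a spanning tree of $G$. It is the edgewise limit of the fiid forests $\bigcup_{D\in\Pcal_n}T_n(D)$, so it is fiid.

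Suppose that a vertex $v$ lies on a biinfinite path in $T$, and pick $n>n_0$ with $v\in C_{n-1}$. The path leaves $C_n$ in both directions from $v$, so $v$ lies on the path of $T$ between two vertices of $\partial C_n$. Both of these belong to $S_n\cap C_n$, which spans a subtree of $T$. Hence $v\in S_n$, contradicting \eqref{miss}. So $T$ has no biinfinite path, that is, it has one end.
\end{proof}

It remains to find the sets $S_n$. The next two lemmas are deterministic. For positive integers $k$ and $r$, let $W_{k,r}$ be the set of vertices $v$ with the following property: one can delete at most $k$ vertices from $G$ so that two neighbors of $v$ lie in different components of the remaining graph, each with at least $r$ vertices. We think of such a $v$ as a bottleneck. The sets $W_{k,r}$ decrease as $r$ grows.

\begin{lemma}\label{bottleneck}
If $G$ has one end, then $\bigcap_r W_{k,r}=\emptyset$ for every $k$.
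\end{lemma}

\begin{proof}
Suppose that $v$ is in the intersection. As $v$ has finite degree, it has neighbors $a$ and $b$ that lie in different components of $G\setminus Z_i$ for a sequence of sets $Z_i$ with $|Z_i|\le k$, where the sizes of both components tend to infinity. Passing to a subsequence, we may assume that the indicators of the $Z_i$ converge pointwise to that of a set $Z$. Then $|Z|\le k$, and $Z\subset Z_i$ for large $i$. Thus $a$ and $b$ lie in infinite components of $G\setminus Z$. Since $G$ has one end, they are joined by a path in $G\setminus Z$. This finite path avoids $Z_i$ for large $i$, a contradiction.
\end{proof}

\begin{lemma}\label{steiner}
For every finite connected set $C\subset V$ and all $k,r\ge1$, there is a connected set $S$ with $\partial C\subset S\subset C$ and
\[
|S|\le 9\bigl(r\,|\partial C|+|C|/k+|C\cap W_{k,r}|\bigr).
\]
\end{lemma}

\begin{proof}
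Define the weight of a finite set $A$ as $w(A)=|A|/k+|A\cap W_{k,r}|$. We claim that every sphere of radius $j\ge r$ in $G$ has weight at least 1. This is clear if it has more than $k$ vertices. Otherwise, let $x_0,x_1,\ldots$ be an infinite geodesic starting from its center. Deleting the sphere separates $x_0,\ldots,x_{j-1}$ from $x_{j+1},x_{j+2},\ldots$, so the vertex $x_j$ of the sphere is in $W_{k,r}$. This proves the claim. In particular, every ball $B(x,2r)$ has weight at least $r$.

Let $X$ be a maximal set such that the balls $B(x,2r)$, $x\in X$, are pairwise disjoint and contained in $C$. Then $r|X|\le w(C)$. Put $Y=X\cup\partial C$. Every $v\in C$ is joined to $Y$ by a path in $C$ of length at most $4r$. Indeed, if $B(v,2r)\not\subset C$, take a shortest path from $v$ to $\partial C$. If $B(v,2r)\subset C$, then by maximality this ball meets $B(x,2r)$ for some $x\in X$, and we can go from $v$ to $x$ inside the two balls.

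Call two points of $Y$ adjacent if they are joined by a path in $C$ of length at most $8r+1$. Since $C$ is connected, the previous paragraph shows that this graph on $Y$ is connected. Take a spanning tree of it, and replace each edge by such a path, which adds at most $8r$ vertices. We obtain a connected set $S$ with $Y\subset S\subset C$ and
\[
|S|\le (8r+1)|Y|\le 9r|\partial C|+9r|X|\le 9r|\partial C|+9w(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Pcal_n)$ be an fiid exhaustion. In each class $C$ of $\Pcal_n$ choose a smallest connected subset that contains $\partial C$, and let $S_n$ be the union of these sets. Apply Lemma \ref{steiner} to $C=\Pcal_n(o)$, divide by $|C|$ and take expectations. By \eqref{average}, for all $k$ and $r$,
\[
\P(o\in S_n)\le 9\bigl(r\,\P(o\in\partial\Pcal_n)+1/k+\P(o\in W_{k,r})\bigr).
\]
The first term tends to 0 as $n\to\infty$, because $o$ and its neighbors are eventually in one class. The last term tends to 0 as $r\to\infty$, by Lemma \ref{bottleneck}. Hence $\limsup_n\P(o\in S_n)\le 9/k$ for every $k$. So $\P(o\in S_n)\to0$, and Lemma \ref{reduction} applies.
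\end{proof}

We finish with the proof of the standard fact that we quoted. It uses correlated sampling, in the manner of Kleinberg and Tardos \cite{KT}.

\begin{proof}[Proof of the Fact]
By the definition in Section 8 of \cite{AL}, amenability means that there are percolations on $G$ with finite clusters for which the expected ratio of the edge boundary to the size of the cluster of $o$ is arbitrarily small. By \eqref{average}, the partition $\Qcal$ into clusters can thus be chosen with $\P(o\in\partial\Qcal)$ arbitrarily small.

For a finite set $C$, let $q(C)$ be the conditional probability, given $G$, that $C$ is a class of $\Qcal$. This does not depend on the root: by the MTP, the measure $\E\sum_v\delta_{(G,o,v,\Qcal)}$ is invariant under swapping $o$ and $v$, hence so is its disintegration over $(G,o,v)$. Using the labels, give the sets $C$ independent exponential clocks of rates $q(C)$. Since $\sum_{C\ni v}q(C)=1$, among the sets containing $v$ there is one that rings first. Grouping the vertices according to this set gives an fiid partition $\Qcal'$ into finite classes.

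Let $N=B(o,1)$ and $p=\P(o\in\partial\Qcal\mid G,o)$. The sets that contain $N$ have total rate $1-p$, and the other sets that meet $N$ have total rate at most $|N|p$. If the first of all these to ring contains $N$, then $o\notin\partial\Qcal'$. Therefore
\[
\P(o\in\partial\Qcal')\le\E\,\frac{|N|p}{1-p+|N|p}\le\E\min(1,|N|p),
\]
which tends to 0 as $\E p=\P(o\in\partial\Qcal)$ does.

So there are fiid partitions $\Qcal'_i$ into finite classes with $\P(o\in\partial\Qcal'_i)\le2^{-i}$. By the Borel--Cantelli lemma and the MTP, almost surely every vertex is in only finitely many of the sets $\partial\Qcal'_i$. Keep the edges that lie inside a class of $\Qcal'_i$ for every $i\ge n$, and let $\Pcal_n$ be the partition of $V$ into the resulting components. These are finite and connected, they grow with $n$, and every edge is kept for large $n$. Hence $(\Pcal_n)$ is an exhaustion.
\end{proof}

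\end{document}
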